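\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Y}{\mathsf Y}
\newcommand{\Z}{\mathsf Z}
\newcommand{\F}{\mathcal F}
\newcommand{\Sym}{\mathcal S}
\newcommand{\calL}{\mathcal L}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}

\numberwithin{equation}{section}

\title{The isomorphisms of $\beta$-Dyson's Brownian motion from the case of one particle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Lupu's Brydges-Fröhlich-Spencer-Dynkin and Le Jan type isomorphisms for $\beta$-Dyson's Brownian motion, for all $\beta\geq 0$. By reversibility and the Markov property, a Gaussian weight placed at one point acts on the process in a way that depends neither on $\beta$ nor on the number of particles. The isomorphisms then follow from the classical ones for a single particle. The same proof covers the process started from $0$ and the stationary process.
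\end{abstract}

\maketitle

\section{Introduction}

\textit{Isomorphism theorems} tie the square of a Gaussian free field to the local times of a symmetric Markov process; see \cite{MR} for an account. Two of them matter here. The Brydges-Fröhlich-Spencer-Dynkin isomorphism \cite{BFS,Dynkin} trades a product of values of the field for the local times of paths joining the corresponding points. Le Jan's isomorphism \cite{LeJan} identifies half the square of the field with the occupation field of a Poisson ensemble of loops of intensity $1/2$.

Lupu \cite{Lupu} extended both identities to $\beta$-Dyson's Brownian motion with $n$ particles, for all $\beta\geq 0$. The square of the field becomes the sum of the squares of the particles, and the sum over pairings becomes a recursively defined polynomial $P_\nu$. The intensity of the loops becomes $d/2$, where
\[
d=n+n(n-1)\frac{\beta}{2}.
\]
His proof of the BFS-Dynkin identity is the only one we know of. It builds an exponential martingale from a Sturm-Liouville equation, applies Girsanov's theorem, removes the new drift from the resulting singular SDE by a change of scale and time, and matches the outcome with an explicit Green's function.

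We replace all these steps by one observation. Weight the process by a Gaussian function of its value at a single point $y$. This does not affect the conditional law given that value, under which two independent Dyson's Brownian motions leave $y$, one to each side, up to scale and time changes. The value at $y$ is a Gaussian beta ensemble, and the weight only changes its variance parameter, from $v$ to $v/(1+av)$. This rule involves neither $\beta$ nor $n$. So the effect of finitely many such weights can be read off from the case $n=1$, where the classical theorems describe it. The argument gives both isomorphisms, and it applies unchanged to the stationary process, for which the proofs are omitted in \cite{Lupu}. We also write $P_\nu$ as a product of operators, which reduces the computation of moments to successive conditioning.

Several ingredients are due to others. That the weighted process is a scale and time change of the original one is the key fact in \cite{Lupu}, and for Bessel processes it goes back to Pitman and Yor \cite{PY82}. Reversibility is a basic feature of Dyson's model \cite{Dyson}, and amounts to invariance under time inversion \cite{GY}. For one-dimensional diffusions, time inversion was related to bridges and Gaussian weights in \cite{PY81,AP}. The operator calculus and the polynomial martingales come from Dunkl theory \cite{Dunkl,Rosler,RV}, and related operator formulas for multi-time moments appear in \cite[Section~3]{GXZ}. Whatever we need from these works is proved below. Our contribution is the one-point argument (Lemma \ref{Lem weight}) and the resulting reduction to $n=1$. Beyond textbook probability, we assume only the well-posedness of Dyson's SDE and the scalar Gaussian theorems.

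Section \ref{Sec scalar} states the scalar theorems. Section \ref{Sec GbE} concerns the Gaussian beta ensembles and the polynomials $P_\nu$. The isomorphisms are stated and proved in Section \ref{Sec Dyson}, the main one being Theorem \ref{Thm main}.

\section{Scalar isomorphism theorems in dimension one}
\label{Sec scalar}

We treat two settings together. In the \textit{half-line setting}, $I=(0,+\infty)$ and Brownian motion is killed at $0$. In the \textit{stationary setting}, $I=\R$ and it is killed at a constant rate $K>0$. The Green's function is
\[
G(x,y)=2(x\wedge y),\qquad\text{resp.}\qquad
G(x,y)=\frac{1}{\sqrt{2K}}e^{-\sqrt{2K}|x-y|}.
\]
Let $\phi$ be the continuous centered Gaussian process with covariance $G$. Write $\pi_t(x,y)$ for the transition density of the killed motion and $\mathbb P^{t,x,y}$ for its bridges, and set
\[
\mu^{x,y}:=\int_0^{+\infty}\mathbb P^{t,x,y}\,\pi_t(x,y)\,dt .
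\]
For $x\leq y$ in $I$, run a Brownian motion from $y$ until its hitting time $T_x$ of $x$, and reverse time. Let $\check\mu^{x,y}$ be the law of this path, weighted by $e^{-KT_x}$ in the stationary setting. By the strong Markov property and time reversal, $\mu^{x,y}$ is the image of $\mu^{x,x}\otimes\check\mu^{x,y}$ under concatenation.

A path $\gamma$ has a duration $T(\gamma)$ and a field of local times $L(\gamma)$, the density of its occupation measure. For $\alpha>0$, the loop soup $\calL^\alpha$ is the Poisson point process with intensity $\alpha\,T(\gamma)^{-1}\int_I\mu^{x,x}(d\gamma)\,dx$. For a family of paths, $L$ denotes the sum of their fields of local times.

\begin{thm}[Brydges-Fröhlich-Spencer \cite{BFS}, Dynkin \cite{Dynkin}]
\label{Thm Dynkin}
For $x,y\in I$ and $F$ bounded and measurable on $\mathcal C(\bar I)$,
\[
\E\big[\phi(x)\phi(y)F(\phi^2/2)\big]
=\int\E\big[F(\phi^2/2+L(\gamma))\big]\,\mu^{x,y}(d\gamma).
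\]
\end{thm}

\begin{thm}[Le Jan \cite{LeJan}, Lupu \cite{LupuLoops}]
\label{Thm Le Jan}
The fields $L(\calL^\alpha)$ are continuous, and $L(\calL^{1/2})$ is distributed as $\phi^2/2$.
\end{thm}

Call a functional \textit{exponential} if it has the form
\begin{equation}
\label{Eq F}
F(\ell)=\exp\Big(-\sum_{i=1}^r a_i\,\ell(y_i)\Big),\qquad a_i\geq 0,\quad y_i\in I.
\end{equation}
Such functionals satisfy $F(\ell+\ell')=F(\ell)F(\ell')$. By uniqueness of Laplace transforms, their integrals determine a finite signed measure on non-negative continuous functions. For $F$ exponential, set
\[
\kappa_F:=\E\big[F(\phi^2/2)\big],\qquad
G_F(x,y):=\kappa_F^{-1}\,\E\big[\phi(x)\phi(y)F(\phi^2/2)\big].
\]
Theorem \ref{Thm Dynkin} says that $\int F(L)\,d\mu^{x,y}=G_F(x,y)$. By concatenation, for $x\leq y$,
\begin{equation}
\label{Eq scalar}
\int F(L)\,d\mu^{x,x}=G_F(x,x),\qquad
\int F(L)\,d\check\mu^{x,y}=\frac{G_F(x,y)}{G_F(x,x)}.
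\end{equation}

\section{Gaussian beta ensembles and formal polynomials}
\label{Sec GbE}

\subsection{Gaussian beta ensembles}

Fix $\beta\geq0$ and $n\geq1$. For $\lambda\in\R^n$ let $p_q(\lambda)=\sum_j\lambda_j^q$, so that $p_0=n$. The Gaussian beta ensemble with variance parameter $v>0$, written G$\beta$E$(v)$, has density
\begin{equation}
\label{Eq GbE}
\rho_v(\lambda)=c_{\beta,n}\,v^{-d/2}\,e^{-p_2(\lambda)/(2v)}\prod_{j<j'}|\lambda_j-\lambda_{j'}|^\beta .
\end{equation}
It is the image of G$\beta$E$(1)$ under multiplication by $\sqrt v$, and $c_{\beta,n}$ does not depend on $v$. We use the same name for the decreasing rearrangement, and write $\langle f\rangle=\int f\rho_1$.

Let $\Sym$ be the space of symmetric polynomials in $\lambda$. Consider on $\Sym$ the operators
\[
A:=\frac12\sum_j\partial_j^2+\frac\beta2\sum_{j<j'}\frac{\partial_j-\partial_{j'}}{\lambda_j-\lambda_{j'}},
\qquad (S_zf)(\lambda):=f(z\lambda).
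\]
Since $(\partial_j-\partial_{j'})f$ vanishes where $\lambda_j=\lambda_{j'}$, the operator $A$ maps $\Sym$ to itself. It is homogeneous of degree $-2$. Hence $e^{vA}f$ is a finite sum for every real $v$, and
\begin{equation}
\label{Eq commute}
e^{vA}S_z=S_z\,e^{z^2vA}.
\end{equation}

\begin{lemma}[see \cite{Dunkl,Rosler}]
\label{Lem GbE}
Let $U_h:=e^{-A}S_{e^{-h}}e^{A}$. For $f,g\in\Sym$,
\[
\langle f\,U_hg\rangle=\langle g\,U_hf\rangle,\qquad \langle f\rangle=(e^Af)(0).
\]
\end{lemma}

\begin{proof}
The $U_h$ form a one-parameter group on each finite-dimensional space $\{f\in\Sym:\deg f\leq N\}$. By \eqref{Eq commute}, $U_h=e^{(e^{2h}-1)A}S_{e^{-h}}$, so the generator is $2A-\lambda\cdot\nabla=\Delta+\nabla\log\rho_1\cdot\nabla$. The singularities of $\nabla\rho_1$ are integrable, and integration by parts gives
\[
\langle f\,(2A-\lambda\cdot\nabla)g\rangle=-\langle\nabla f\cdot\nabla g\rangle .
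\]
Thus the generator is symmetric, and so is $U_h$. Taking $g=1$ gives $\langle f\rangle=\langle U_hf\rangle$, which tends to $(e^Af)(0)$ as $h\to+\infty$.
\end{proof}

\subsection{The formal polynomials}

Let $\nu=(\nu_1,\dots,\nu_m)$ be a family of positive integers with even sum $|\nu|$. We use variables $\Y_1,\dots,\Y_m$ and $\Z_2,\dots,\Z_m$, which are the $\Y_{kk}$ and $\check\Y_{k-1\,k}$ of \cite{Lupu}. The superscript $k\leftarrow$ means that $\Y_l$ is set equal to $\Y_k$ for all $l>k$. We write $\nu\setminus l$ for $\nu$ without its $l$-th entry. An entry $0$ in an index is to be deleted, at the cost of a factor $n$.

\begin{defn}[{\cite[Definitions 4.7 and 4.10]{Lupu}}]
\label{Def P}
The polynomials $Q_\nu(\Y)$ and $P_\nu(\Y,\Z)$ are specified by three rules.
\begin{enumerate}
\item $Q_\nu^{1\leftarrow}=\langle p_{\nu_1}\cdots p_{\nu_m}\rangle\,\Y_1^{|\nu|/2}$.
\item For $2\leq k\leq m$,
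\begin{align*}
\frac{\partial Q_\nu^{k\leftarrow}}{\partial\Y_k}
={}&\frac\beta2\sum_{l\geq k,\ \nu_l\geq2}\frac{\nu_l}{2}\sum_{i=0}^{\nu_l-2}Q^{k\leftarrow}_{(\nu\setminus l,\,i,\,\nu_l-2-i)}
+\Big(1-\frac\beta2\Big)\sum_{l\geq k,\ \nu_l\geq2}\binom{\nu_l}{2}Q^{k\leftarrow}_{(\nu\setminus l,\,\nu_l-2)}\\
&+\sum_{k\leq l<l'}\nu_l\nu_{l'}\,Q^{k\leftarrow}_{(\nu\setminus\{l,l'\},\,\nu_l+\nu_{l'}-2)} .
\end{align*}
\item To get $P_\nu$, multiply each monomial $\prod_l\Y_l^{j_l}$ of $Q_\nu$ by $\prod_{k\geq2}\Z_k^{\sum_{l\geq k}(\nu_l-2j_l)}$.
\end{enumerate}
\end{defn}

In \cite{Lupu} the terms of (2) are sorted by their number of zero entries, which splits our three sums into $3+2+2$ lines. The rules have at most one solution, by induction on $|\nu|$ and then on $k$. Indeed, $Q_\nu^{k\leftarrow}$ is determined by its derivative in $\Y_k$ and by its value $Q_\nu^{k-1\leftarrow}$ at $\Y_k=\Y_{k-1}$.

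To write down the solution, view $f_1,\dots,f_m\in\Sym$ as multiplication operators and set
\begin{equation}
\label{Eq P}
P[f_1,\dots,f_m]:=\big(\Phi_1\,S_{\Z_2}\,\Phi_2\cdots S_{\Z_m}\,\Phi_m\,1\big)(0),
\qquad \Phi_k:=e^{\Y_kA}\,f_k\,e^{-\Y_kA}.
\end{equation}

\begin{lemma}
\label{Lem P}
$P_\nu=P[p_{\nu_1},\dots,p_{\nu_m}]$.
\end{lemma}

\begin{proof}
Take for $Q_\nu$ the right-hand side with all $\Z_k=1$. We check the three rules. When $\Y_k=\dots=\Y_m$, adjacent exponentials cancel, so
\[
Q_\nu^{k\leftarrow}=\big(\Phi_1\cdots\Phi_{k-1}\,e^{\Y_kA}(p_{\nu_k}\cdots p_{\nu_m})\big)(0).
\]
For $k=1$ this is (1), by homogeneity and Lemma \ref{Lem GbE}. Differentiating in $\Y_k$ applies $A$ to $p_{\nu_k}\cdots p_{\nu_m}$. Now $A(fg)=fAg+gAf+\nabla f\cdot\nabla g$, $Ap_1=0$, and
\[
Ap_q=\frac\beta2\,\frac q2\sum_{i=0}^{q-2}p_i\,p_{q-2-i}+\Big(1-\frac\beta2\Big)\binom q2p_{q-2}\quad(q\geq2),
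\qquad \nabla p_q\cdot\nabla p_{q'}=qq'\,p_{q+q'-2}.
\]
The formula for $Ap_q$ comes from expanding $(\lambda_j^{q-1}-\lambda_{j'}^{q-1})/(\lambda_j-\lambda_{j'})$ and using $\sum_{j\neq j'}\lambda_j^i\lambda_{j'}^{q-2-i}=p_ip_{q-2-i}-p_{q-2}$. The three displayed terms give the three sums in (2).

Finally, the coefficient of $\Y_l^{j_l}$ in $\Phi_l$ is homogeneous of degree $\nu_l-2j_l$. So in the coefficient of $\prod_l\Y_l^{j_l}$ in \eqref{Eq P}, the operator $S_{\Z_k}$ acts on a homogeneous polynomial of degree $\sum_{l\geq k}(\nu_l-2j_l)$. This is (3).
\end{proof}

\section{The isomorphisms for $\beta$-Dyson's Brownian motion}
\label{Sec Dyson}

\subsection{Dyson fields and their symmetric moments}

Let $W$ be a standard Brownian motion in $\R^n$, and let $w_1\geq\dots\geq w_n$. For $\beta>0$, the equation
\begin{equation}
\label{Eq Dyson}
d\lambda_j(x)=\sqrt2\,dW_j(x)+\beta\sum_{j'\neq j}\frac{dx}{\lambda_j(x)-\lambda_{j'}(x)},
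\qquad \lambda_1\geq\dots\geq\lambda_n,
\end{equation}
has a pathwise unique strong solution $\lambda^w$ started from $w$ \cite[Theorem~3.1]{CL}. For $\beta=0$, $\lambda^w$ is the decreasing rearrangement of $w+\sqrt2\,W$. In both cases this is a continuous time-homogeneous Markov process. The $\beta$-Dyson's Brownian motion is $\lambda:=\lambda^0$, and $(\F_x)_{x\geq0}$ is its filtration. Set
\[
\xi(t):=e^{-t}\lambda(e^{2t}/2),\qquad t\in\R .
\]

\begin{defn}
A Dyson field on $I$ is a process distributed as $X(x)=\sigma(x)\,\xi(\tau(x))$, where $\sigma$ and $\tau$ are deterministic and continuous, $\sigma$ is positive and $\tau$ is increasing. Its kernel is
\[
C(x,y):=\sigma(x)\sigma(y)e^{-|\tau(x)-\tau(y)|}.
\]
\end{defn}

For $n=1$ we have $d=1$ and $\lambda=\sqrt2\,W$, so a Dyson field is the centered Gaussian process with covariance $C$. For every $n$, the processes
\begin{equation}
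\label{Eq two fields}
\lambda(x)=\sqrt{2x}\;\xi\big(\tfrac12\log(2x)\big),\qquad\text{resp.}\qquad
\lambda_K(x):=(2K)^{-1/4}\,\xi\big(\sqrt{2K}\,x\big),
\end{equation}
are Dyson fields with kernel $G$, in the half-line, resp. stationary setting. The second is the stationary $\beta$-Dyson's Brownian motion; see Section \ref{Sec stat}.

\begin{lemma}
\label{Lem moments}
Let $X$ be a Dyson field with kernel $C$. For $x_1\leq\dots\leq x_m$ in $I$ and $f_1,\dots,f_m\in\Sym$, the moment $\E\big[\prod_kf_k(X(x_k))\big]$ is the value of $P[f_1,\dots,f_m]$ at
\[
\Y_k=C(x_k,x_k),\qquad \Z_k=\frac{C(x_{k-1},x_k)}{C(x_{k-1},x_{k-1})}.
\]
\end{lemma}

\begin{proof}
By Itô's formula, $f(\lambda(x))$ has drift $2Af(\lambda(x))\,dx$ for $f\in\Sym$. (If $\beta=0$, apply the formula before rearranging.) Since $Ap_2^N=N(d+2N-2)p_2^{N-1}$, localization, Fatou's lemma and induction on $N$ give $\E[p_2(\lambda(x))^N]\leq c_Nx^N$. The process $(e^{-2xA}f)(\lambda(x))$ has no drift, and by this bound its bracket is integrable. So it is a martingale, that is,
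\[
\E\big[f(\lambda(y))\mid\F_x\big]=\big(e^{-2xA}e^{2yA}f\big)(\lambda(x)),\qquad 0\leq x\leq y.
\]
Write $X(x_k)=u_k\lambda(s_k)$, with $u_k=\sigma(x_k)e^{-\tau(x_k)}$ and $s_k=e^{2\tau(x_k)}/2$. Then $\Y_k=2u_k^2s_k$ and $\Z_k=u_k/u_{k-1}$. Conditioning $f(X(x_k))$ on $\F_{s_{k-1}}$ thus gives a polynomial in $X(x_{k-1})$, namely
\[
S_{1/u_{k-1}}e^{-2s_{k-1}A}e^{2s_kA}S_{u_k}f=e^{-\Y_{k-1}A}\,S_{\Z_k}\,e^{\Y_kA}f,
\]
where we used \eqref{Eq commute}. Likewise $\E[f(X(x_1))]=(e^{\Y_1A}f)(0)$. Conditioning successively for $k=m,\dots,2$ and taking the expectation produces \eqref{Eq P}.
\end{proof}

The next fact is classical \cite{Dyson,GY}. It can be read off from the moments.

\begin{lemma}
\label{Lem rev}
Each $\xi(t)$ is a G$\beta$E$(1)$. For every $c\in\R$, the processes $\xi(c+\cdot)$ and $\xi(c-\cdot)$ are distributed as $\xi$.
\end{lemma}

\begin{proof}
By Lemmas \ref{Lem moments} and \ref{Lem GbE}, for $h\geq0$ and $f,g\in\Sym$,
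\[
\E\big[f(\xi(t))\,g(\xi(t+h))\big]=\big(e^A(f\,U_hg)\big)(0)=\langle f\,U_hg\rangle .
\]
This does not depend on $t$, is symmetric in $(f,g)$, and equals $\langle f\rangle$ if $g=1$. These numbers determine the law of $(\xi(t),\xi(t+h))$. Indeed, they give all the moments of the pair obtained by shuffling the coordinates of each vector uniformly and independently, and that pair has exponential moments because $\E[e^{p_2(\xi(t))/4}]=\langle e^{p_2/4}\rangle<+\infty$. Hence $\xi(t)$ is a G$\beta$E$(1)$, and the Markov processes $\xi(c\pm\cdot)$ have the same two-point marginals as $\xi$. They therefore have the same law.
\end{proof}

\subsection{The BFS-Dynkin isomorphism}

Given $x_1\leq\dots\leq x_m$ in $I$, substitute $\mu^{x_k,x_k}$ for $\Y_k$ and $\check\mu^{x_{k-1},x_k}$ for $\Z_k$ in $P_\nu$, reading products as products of measures. The result is a finite signed measure $\mu^{\nu,x_1,\dots,x_m}$ on finite families of paths $\Upsilon$.

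\begin{thm}[{Lupu \cite[Propositions 4.14 and 4.22]{Lupu}}]
\label{Thm main}
Let $\beta\geq0$ and $n\geq1$. Let $X=\lambda$ in the half-line setting, and $X=\lambda_K$ in the stationary setting. For every $\nu$ with $|\nu|$ even, all $x_1\leq\dots\leq x_m$ in $I$, and every bounded measurable $F$ on $\mathcal C(\bar I)$,
\begin{equation}
\label{Eq main}
\E\Big[\prod_{k=1}^mp_{\nu_k}(X(x_k))\;F\big(\tfrac12p_2(X)\big)\Big]
=\int\E\Big[F\big(\tfrac12p_2(X)+L(\Upsilon)\big)\Big]\,\mu^{\nu,x_1,\dots,x_m}(d\Upsilon).
\end{equation}
\end{thm}

We will take $F$ exponential and absorb its factors into the law of $X$ one at a time. To \textit{weight} a law by a positive random variable means to multiply by it and renormalize.

\begin{lemma}
\label{Lem weight}
Let $X=\sigma\,\xi(\tau)$ be a Dyson field, $y\in I$ and $a\geq0$. Then
\[
\E\big[e^{-a\,p_2(X(y))/2}\big]=\big(1+a\sigma(y)^2\big)^{-d/2}.
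\]
Weighted by $e^{-a\,p_2(X(y))/2}$, the process $X$ is again a Dyson field $\tilde\sigma\,\xi(\tilde\tau)$. The functions $\tilde\sigma$ and $\tilde\tau$ depend on $(\sigma,\tau,y,a)$ only, and not on $\beta$ or $n$.
\end{lemma}

\begin{proof}
We describe $X$ as seen from $y$. With $h(x)=|\tau(x)-\tau(y)|$, set
\begin{equation}
\label{Eq vzs}
v=\sigma(y)^2,\qquad z(x)=\frac{\sigma(x)}{\sigma(y)}e^{-h(x)},\qquad s(x)=\frac v2\big(e^{2h(x)}-1\big).
\end{equation}
By Lemma \ref{Lem rev}, on each of the two sides $\{x\geq y\}$ and $\{x\leq y\}$, the process $X$ is distributed as
\[
\sigma(x)\,\xi\big(\log\sigma(y)+h(x)\big)=z(x)\,\lambda\big(v/2+s(x)\big).
\]
Note that $z(y)=1$ and $s(y)=0$. By the Markov property, the law of $X$ is thus as follows.
\begin{itemize}
\item[(i)] $X(y)$ is a G$\beta$E$(v)$.
\item[(ii)] Given $X(y)=w$, the two sides are independent, and on each side $X$ is distributed as $x\mapsto z(x)\,\lambda^w(s(x))$.
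\end{itemize}
The weight is a function of $X(y)$, so it leaves (ii) unchanged. As for (i), \eqref{Eq GbE} gives
\[
e^{-a\,p_2/2}\rho_v=(1+av)^{-d/2}\rho_{\tilde v},\qquad \tilde v=\frac{v}{1+av}.
\]
This yields the expectation, and shows that the weighted law is given by (i) and (ii) with the data $(\tilde v,z,s)$. These are the data that \eqref{Eq vzs} assigns to the Dyson field with
\[
\tilde\sigma(x)=z(x)\sqrt{\tilde v+2s(x)},\qquad
\tilde\tau(x)=\tfrac12\operatorname{sgn}(x-y)\log\big(1+2s(x)/\tilde v\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm main}]
Each side of \eqref{Eq main} is the integral of $F$ against a finite signed measure on non-negative continuous functions. So we may assume that $F$ has the form \eqref{Eq F}.

Apply Lemma \ref{Lem weight} at $y_1,\dots,y_r$ in turn. We get a number $\kappa$ and a kernel $C$, neither depending on $\beta$ or $n$, such that $\E[F(\frac12p_2(X))]=\kappa^d$ and such that $X$ weighted by $F(\frac12p_2(X))$ is a Dyson field with kernel $C$. To identify them, take $n=1$. Then $d=1$, $X$ is distributed as $\phi$, and kernels are covariances. Therefore $\kappa=\kappa_F$ and $C=G_F$. In particular, for all $\beta$ and $n$,
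\begin{equation}
\label{Eq mass}
\E\big[F\big(\tfrac12p_2(X)\big)\big]=\kappa_F^{\,d}.
\end{equation}
By Lemmas \ref{Lem moments} and \ref{Lem P}, the left-hand side of \eqref{Eq main} is
\[
\kappa_F^{\,d}\;P_\nu\Big(\Y_k=G_F(x_k,x_k),\ \Z_k=\frac{G_F(x_{k-1},x_k)}{G_F(x_{k-1},x_{k-1})}\Big).
\]
Since $F$ turns sums into products, the right-hand side is
\[
\kappa_F^{\,d}\;P_\nu\Big(\Y_k=\int F(L)\,d\mu^{x_k,x_k},\ \Z_k=\int F(L)\,d\check\mu^{x_{k-1},x_k}\Big).
\]
The two agree by \eqref{Eq scalar}.
\end{proof}

\subsection{Occupation fields of loop soups}

The normalizing constant \eqref{Eq mass} gives the Le Jan type isomorphism.

\begin{cor}[{Lupu \cite[Corollary 4.3 and Proposition 4.21]{Lupu}}]
\label{Cor Le Jan}
Let $X$ be as in Theorem \ref{Thm main}, with $n\geq2$. Then $\frac12p_2(X)$ is distributed as $L(\calL^{d/2})$. Moreover, the fields
\[
\tfrac1{2n}\,p_1(X)^2\qquad\text{and}\qquad \tfrac12\big(p_2(X)-\tfrac1np_1(X)^2\big)
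\]
are independent, and distributed as $L(\calL^{1/2})$ and $L(\calL^{(d-1)/2})$ respectively.
\end{cor}

\begin{proof}
Let $F$ be exponential. By the exponential formula for Poisson point processes, $\log\E[F(L(\calL^\alpha))]$ is linear in $\alpha$. So Theorem \ref{Thm Le Jan} gives $\E[F(L(\calL^\alpha))]=\kappa_F^{2\alpha}$, and the first claim is \eqref{Eq mass}.

Let $M=p_1(W)/n$, so that $p_1(\lambda)=\sqrt2\,nM$. Let $M'$ be a copy of $M$ independent of $W$. Then $W'_j=W_j-M+M'$ defines a standard Brownian motion independent of $M$. By pathwise uniqueness, or directly if $\beta=0$, the Dyson's Brownian motion driven by $W'$ is $\lambda+\sqrt2\,(W'-W)$. Hence the differences $\lambda_j-\lambda_{j'}$ are functions of $W'$, and are jointly independent of $p_1(\lambda)$.

Since $p_2-p_1^2/n$ depends only on these differences, the two fields in the statement are independent. The first is distributed as $\phi^2/2$, and their sum is $\frac12p_2(X)$. By \eqref{Eq mass}, $F$ of the second has expectation $\kappa_F^{\,d-1}$.
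\end{proof}

\subsection{The stationary process}
\label{Sec stat}

In \cite{Lupu} the stationary process is introduced through an SDE, and we check that it is the process $\lambda_K$ of \eqref{Eq two fields}. By Lemma \ref{Lem rev}, $\lambda_K$ is stationary with marginals G$\beta$E$(1/\sqrt{2K})$. For $\beta>0$, the change of scale and time in \eqref{Eq two fields} turns \eqref{Eq Dyson} into
\[
dX_j(x)=\sqrt2\,d\widetilde W_j(x)-\sqrt{2K}\,X_j(x)\,dx+\beta\sum_{j'\neq j}\frac{dx}{X_j(x)-X_{j'}(x)},
\]
with $\widetilde W$ a standard Brownian motion. This change can be inverted on each half-line $[x_0,+\infty)$. So by uniqueness for \eqref{Eq Dyson}, every ordered solution with these marginals is distributed as $\lambda_K$. For $\beta=0$, $\lambda_K$ is a rearranged family of independent Ornstein-Uhlenbeck processes.

In the arXiv version of \cite{Lupu}, the interaction term of this SDE is printed with the coefficient $\beta\sqrt{2K}$. This is a misprint, as the marginal law prescribed there requires the coefficient $\beta$.

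\end{document}
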